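\documentclass[12pt]{amsart}
\usepackage[left=1in,right=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\rr}{\mathfrak r}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}

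\title[Outliers for sparse elliptic random matrices]{Outliers and stability for sparse elliptic random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the eigenvalues of a sparse elliptic random matrix that lie outside the ellipse. When the average degree is $d\sim b\log n$ and the product of mirrored entries has light tails, we show that outliers exist exactly when $b$ is below an explicit constant $b_*$. They stay near an explicit set and approach each of its boundary points outside the ellipse. For real entries they fill line segments. When $d=o(\log n)$, including bounded $d$, and the product is bounded, we find the scale and the outer shape of the spectrum. Finally, for predator--prey sign patterns and any $d\to\infty$, all outliers lie near the imaginary axis. Hence the Allesina--Tang criterion guarantees stability of predator--prey networks at every diverging degree, while below degree $\log n$ it fails for every other bounded reciprocal interaction. The proofs compare the characteristic polynomial with the solution of the cavity equations through a non-backtracking determinant.
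\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For an $n\times n$ complex matrix $A$, let $\spec(A)$ be the set of its eigenvalues and put
\[
\rr(A)=\max\{\Real\lambda:\lambda\in\spec(A)\}.
\]
The system $\dot x=Ax-mx$ is asymptotically stable exactly when $\rr(A)<m$. Since May's work on large ecosystems \cite{May}, this has been a main reason to study non-Hermitian random matrices. A limit theorem for the empirical spectral measure gives no upper bound on $\rr(A)$, because it does not see $o(n)$ of the eigenvalues. This paper locates the outlying eigenvalues of sparse elliptic matrices, in the range of degrees where sparsity itself creates them.

\subsection{Background and setup}

\subsubsection{Elliptic random matrices}
In an elliptic matrix the entries $(i,j)$ and $(j,i)$ may be dependent, as the effects of two species on each other are. We use the model of Carpenter and O'Rourke \cite{CO}, without their nondegeneracy conditions.

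\begin{defn}[Sparse elliptic model]\label{def:model}
Let $\xi_1,\xi_2$ be possibly dependent complex random variables of mean $0$ and variance $1$. Independently of them, let $\eta_1,\eta_2$ be Bernoulli$(p_n)$ variables with
\[
\kappa_n:=\P(\eta_1=\eta_2=1)/p_n\longrightarrow\kappa\in[0,1].
\]
The pairs $((X_n)_{ij},(X_n)_{ji})$, $1\le i<j\le n$, are independent copies of $(\eta_1\xi_1,\eta_2\xi_2)$. The diagonal entries are i.i.d.\ and independent of the rest. Each is the product of a Bernoulli$(p_n)$ variable and an independent variable with a fixed law of finite variance. We write
\[
d=np_n,\qquad M_n=d^{-1/2}X_n,\qquad W=\xi_1\xi_2,\qquad \rho=\kappa\,\E W .
\]
\end{defn}

In the notation of \cite{CO}, $\kappa=\tau+p$. The relevant ellipse is $E_\rho=\{\lambda+\rho\bar\lambda:|\lambda|\le1\}$. The following theorem extends the dense elliptic law (see \cite{NO} and the references there).

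\begin{thm}[\cite{CO}]\label{thm:CO}
Suppose $|\E\xi_1\xi_2|<1$, $|\E\xi_1\bar\xi_2|<1$, and $d\ge n^{q_n}$ with $q_n\log\log n\to\infty$. Then the empirical spectral measure of $M_n$ tends in probability to the uniform law on $E_\rho$.
\end{thm}

For real $\rho$ the rightmost point of $E_\rho$ is $1+\rho$. On this basis Allesina and Tang \cite{AT} proposed $(1+\rho)\sqrt d<m$ as the stability criterion for $X_n-m$. The criterion presumes that no eigenvalue lies to the right of the ellipse. Absence of outliers was proved by O'Rourke and Renfrew \cite{OR} for dense matrices with four moments, and by Han \cite{Han} for elliptic matrices on regular graphs of large degree.

\subsubsection{Sparse random matrices}
In a sparse Hermitian matrix, vertices of high degree create outliers. They dominate the edge of the spectrum when $d=o(\log n)$ \cite{KS,BBK1} and have no effect on it when $d/\log n\to\infty$ \cite{BBK2}. The transition at $d\asymp\log n$ was determined by Tikhomirov and Youssef \cite{TY} and by Alt, Ducatez and Knowles \cite{ADK}. Those proofs bound the spectrum by operator inequalities and produce eigenvalues from approximate eigenvectors. Neither step is available for a non-normal matrix. Recent work on sparse matrices with independent entries, such as \cite{AlT,CZ}, concerns models with $\kappa=0$, in which the outliers studied here do not occur.

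For $\kappa>0$ there are predictions from physics. Using the cavity method and simulations, Mambuca, Cammarota and Neri \cite{MCN} found that at bounded degree $\rr(X_n)$ stays bounded for predator--prey interactions, meaning $W\le0$, and diverges for mixed interactions. Valigi, Neri and Cammarota \cite{VNC} explained this by the sign stability of the trees that appear as local neighborhoods. We know of no earlier proof.

\subsection{Definitions and setup}

The map $u\mapsto u^{-1}+\rho u$ sends $\{0<|u|<1\}$ conformally onto $\C\setminus E_\rho$. We denote its inverse by $u=u(z)$ and set
\begin{equation}\label{eq:s}
\mathsf s(z)=z/u(z)=\rho+u(z)^{-2}.
\end{equation}
For a compact convex set $\cK\subset\C$ containing $\rho$, define
\[
\cS_\rho(\cK)=E_\rho\cup\{z\notin E_\rho:\mathsf s(z)\in\cK\}
=E_\rho\cup\Big\{\pm\frac{s}{\sqrt{s-\rho}}:s\in\cK,\ |s-\rho|>1\Big\}.
\]
An event holds \emph{with high probability} if its probability tends to $1$.

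\begin{defn}
The spectrum of $A_n$ \textbf{outlines} a compact set $\cS$ \textbf{outside} $E$ if, for every $\eps>0$, with high probability
\begin{enumerate}[label=(\roman*)]
\item every eigenvalue of $A_n$ is within $\eps$ of $\cS$, and
\item every point of $\partial\cS\setminus E$ is within $\eps$ of an eigenvalue of $A_n$.
\end{enumerate}
We omit $E$ when it is empty.
\end{defn}

\subsection{Main results}

The outliers are governed by the sums $\sum_k(M_n)_{jk}(M_n)_{kj}$. Their large deviations have the rate function
\[
J(s)=\sup_{\lambda\in\C}\Big\{\Real(\bar\lambda s)-\kappa\big(\E e^{\Real(\bar\lambda W)}-1\big)\Big\}.
\]

\begin{thm}[Critical sparsity]\label{thm:crit}
Suppose $d/\log n\to b\in(0,\infty)$ and $\E e^{t|W|}<\infty$ for all $t>0$. Let $\cK_b=\{s:bJ(s)\le1\}$. Then the spectrum of $M_n$ outlines $\cS_\rho(\cK_b)$ outside $E_\rho$. In particular, define $b_*$ by
\[
1/b_*=\inf\{J(s):|s-\rho|>1\}.
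\]
Then $\max_{\lambda\in\spec(M_n)}\dist(\lambda,E_\rho)$ tends in probability to $0$ if $b\ge b_*$, and to a positive constant if $b<b_*$.
\end{thm}

\begin{thm}[Subcritical sparsity]\label{thm:sub}
Suppose $\liminf d>0$, $d=o(\log n)$, $\kappa>0$, and $W$ is bounded. Let $\cK$ be the convex hull of $\{0\}\cup\supp W$ and let
\[
\Delta=\frac{\log n}{\log(d^{-1}\log n)} .
\]
Then the spectrum of $\Delta^{-1/2}X_n$ outlines $\{z:z^2\in\cK\}$.
\end{thm}

Here $\Delta/d\to\infty$, so the spectral radius of $M_n$ diverges unless $W=0$. For predator--prey matrices the real parts are nevertheless controlled on the scale of the ellipse.

\begin{thm}[Predator--prey matrices]\label{thm:pp}
Suppose $W\le0$ almost surely.
\begin{enumerate}[label=(\roman*)]
\item If $\E W^2<\infty$ and $d\to\infty$, however slowly, then
\[
\max_{\lambda\in\spec(M_n)}\dist(\lambda,E_\rho\cup i\R)\to0\quad\text{in probability.}
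\]
In particular, for every $\eps>0$, $\rr(M_n)\le1+\rho+\eps$ with high probability.
\item For all $n$, $d$ and $x>0$ we have $\P(\rr(X_n)\ge x)\le Cd/x$, where $C$ depends only on the fixed law used on the diagonal.
\end{enumerate}
\end{thm}

\begin{remark}
The tail conditions concern only the product $W$. The entries themselves need only two moments, with no density or symmetry assumption. Part (i) of Theorem \ref{thm:pp} covers the half-normal predator--prey model of \cite{AT}. Applied to $iM_n$, it shows that all outliers are asymptotically real when $W\ge0$.
\end{remark}

\subsection{Corollaries and conjectures}

For real $W$, Theorem \ref{thm:crit} determines the whole limiting set of outliers.

\begin{cor}\label{cor:real}
In Theorem \ref{thm:crit} let $W$ be real, so that $\cK_b$ is an interval $[s_-,s_+]$. Then $\spec(M_n)\cup E_\rho$ converges in probability, in the Hausdorff distance, to the union of $E_\rho$ with the segments
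\[
\pm\Big[1+\rho,\frac{s_+}{\sqrt{s_+-\rho}}\Big]\ \text{ if }s_+>\rho+1,\qquad
\pm i\Big[1-\rho,\frac{|s_-|}{\sqrt{\rho-s_-}}\Big]\ \text{ if }s_-<\rho-1 .
\]
If $s_+>\rho+1$, then $\rr(M_n)\to s_+/\sqrt{s_+-\rho}>1+\rho$ in probability.
\end{cor}
\begin{proof}
We have $J=\infty$ off the real axis. The set described is $\cS_\rho(\cK_b)$, and all its points outside $E_\rho$ are boundary points.
\end{proof}

For $\kappa=1$ and $W=1$ we get $J(s)=s\log s-s+1$, which gives the Hermitian threshold $b_*=1/(2\log2-1)$ of \cite{TY,ADK}. For $\kappa=1$ and independent signs $\xi_1,\xi_2$, the entries are uncorrelated and $E_\rho$ is the unit disk. Still, four segments of outliers grow from $\pm1$ and $\pm i$ once
\[
b<b_*=\big(\log(1+\sqrt2)+1-\sqrt2\big)^{-1}\approx2.14 .
\]

The next corollary contains the dichotomy predicted in \cite{MCN,VNC}.

\begin{cor}\label{cor:dich}
Under the hypotheses of Theorem \ref{thm:sub}, $\rr(M_n)$ is bounded above in probability if and only if $W\le0$ almost surely. Otherwise $\rr(X_n)/\sqrt\Delta$ tends in probability to a positive constant, which for real $W$ is $(\max\supp W)^{1/2}$.
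\end{cor}
\begin{proof}
By Theorem \ref{thm:sub}, $\rr(X_n)/\sqrt\Delta\to\max\{\Real z:z^2\in\cK\}$. This is positive unless $\cK\subset(-\infty,0]$. If $W\le0$, apply Theorem \ref{thm:pp} along subsequences on which $d$ is bounded or tends to infinity.
\end{proof}

Three questions are not settled here. First, we do not prove that the ellipse itself is filled below the range of Theorem \ref{thm:CO}. That is conjectured in \cite{CO}, and it would supply the matching bound $\rr(M_n)\ge1+\rho-\eps$. Second, for non-real $W$ we conjecture that the interior of $\cS_\rho(\cK_b)$ is filled too. Third, Theorem \ref{thm:crit} excludes Gaussian entries, for which $W$ has exponential tails. We expect the limit there to involve finite trees of large entries.

\section{Preliminaries and outline of proof}

\subsection{Definitions and notation}

We write $[n]=\{1,\dots,n\}$, and $Y_n=O_\P(y_n)$ if $Y_n/y_n$ is tight. Constants $C,c>0$ do not depend on $n$ and may change from line to line. An \emph{edge} is an unordered pair of distinct indices and an \emph{arc} is an ordered one. For open $\Omega\subset\C$, the notation $\Omega'\Subset\Omega$ means that $\Omega'$ is closed, possibly unbounded, and at positive distance from $\C\setminus\Omega$. We work with the following class of matrices.

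\begin{ass}\label{ass:array}
The matrix $A=(a_{ij})$ is $n\times n$. The pairs $(a_{ij},a_{ji})$, $i<j$, are i.i.d. The diagonal entries are i.i.d.\ and independent of the pairs, and $\max_j|a_{jj}|\to0$ in probability. There are $\sigma\in\{0,1\}$ and $\rho\in\C$ such that, for $a\in\{a_{12},a_{21}\}$ and all $\eps>0$,
\begin{gather*}
\E a=0,\qquad 1\ge n\E|a|^2\to\sigma,\qquad n\E|a|^2\one_{|a|>\eps}\to0,\\
n\E a_{12}a_{21}\to\rho,\qquad n\E|a_{12}a_{21}|^2\to0 .
\end{gather*}
\end{ass}

If $d\to\infty$ and $\E|W|^2<\infty$, then $M_n$ satisfies this with $\sigma=1$.

A \emph{weight array} is a complex symmetric matrix $w$ with zero diagonal. We put
\[
s_j=s_j(w)=\sum_kw_{jk},\qquad t_j=t_j(w)=\sum_k|w_{jk}| .
\]
The weight array of $A$ is $w_{ij}=a_{ij}a_{ji}$, $i\ne j$. For this array $\E s_j\to\rho$ and $\E t_j\le1$, and both variances tend to $0$.

Call an edge $\{i,j\}$ \emph{large} if $\max(|a_{ij}|,|a_{ji}|)>\eps_n$, and \emph{small} otherwise. Let $\hat A=(\hat a_{ij})$ be $A$ with the diagonal and the large edges set to zero. We let $\eps_n\to0$ so slowly that $\max_j|a_{jj}|\le\eps_n$ with high probability and
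\begin{equation}\label{eq:large}
\E\big[(1+|a_{12}|^2)(1+|a_{21}|^2)\one_{\{1,2\}\text{ large}}\big]=o(1/n).
\end{equation}
Since $\E a_{ij}=0$ and $\E|w_{ij}|\le1/n$ for $i\ne j$, it follows that
\begin{equation}\label{eq:single}
|\E\hat a_{ij}|+\E|\hat a_{ij}w_{ij}|=o(1/n).
\end{equation}

\subsection{Preliminary techniques}

The \emph{cavity equations} for a weight array $w$ at $z\in\C$ are
\begin{equation}\label{eq:cav}
g_{ij}=\Big(z-a_{jj}-\sum_{k\ne i}w_{jk}g_{jk}\Big)^{-1},\qquad i,j\in[n].
\end{equation}
The case $i=j$ is included. If $A$ is supported on a tree, $g_{jj}$ is a diagonal entry of the resolvent $G=(z-A)^{-1}$. In general the error is measured by a non-backtracking determinant, which we now define.

Let $\mathsf U_{e,j}$ be the indicator that the arc $e$ ends at $j$, and $\mathsf V_{j,e}$ the indicator that it starts at $j$. Let $\mathsf R$ be the permutation matrix that reverses arcs. Then $\mathsf N=\mathsf{UV}-\mathsf R$ is the non-backtracking matrix of the complete graph. Given a solution of \eqref{eq:cav} for the weight array of $A$, let $\mathsf Z$ be the diagonal matrix with entry $a_{ij}g_{ij}$ at the arc $(i,j)$, and put $y_{ij}=w_{ij}g_{ij}g_{ji}$. Define polynomials in $\alpha$ by
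\[
F(\alpha)=\det(I-\alpha\mathsf{NZ}),\qquad
F_{pq}(\alpha)=F(\alpha)\big[\alpha\mathsf{VZ}(I-\alpha\mathsf{NZ})^{-1}\mathsf U\big]_{pq}.
\]
The next lemma is a form of the weighted Ihara--Bass formula \cite{WF}. Weighting the arcs by Green functions of the covering tree is an idea of Anantharaman \cite{An}.

\begin{lem}\label{lem:IB}
The matrix $z-A$ is invertible if and only if $F(1)\ne0$. In that case
\[
G_{pq}=g_{pp}\big(\one_{p=q}+F_{pq}(1)/F(1)\big).
\]
\end{lem}
\begin{proof}
Consider
\[
\mathcal Q(\alpha)=\begin{pmatrix}I+\alpha\mathsf{RZ}&\mathsf U\\ \alpha\mathsf{VZ}&I_n\end{pmatrix}.
\]
Eliminating $I_n$ shows that $\det\mathcal Q=F$ and $(\adj\mathcal Q)_{pq}=\one_{p=q}F+F_{pq}$ for $p,q\in[n]$. We may instead eliminate the two arcs of an edge $\{i,j\}$. This takes a factor $1-\alpha^2y_{ij}$ out of the determinant and adds
\begin{equation}\label{eq:elim}
\frac1{1-\alpha^2y_{ij}}\begin{pmatrix}\alpha^2y_{ij}&-\alpha a_{ij}g_{ij}\\-\alpha a_{ji}g_{ji}&\alpha^2y_{ij}\end{pmatrix}
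\end{equation}
to rows and columns $i,j$ of the lower right block. By \eqref{eq:cav}, $1-y_{ij}=g_{ij}/g_{jj}=g_{ji}/g_{ii}\ne0$. So at $\alpha=1$ we can eliminate every edge. The resulting matrix has off-diagonal entries $-a_{ij}g_{jj}$ and diagonal entries $1+g_{ii}\sum_jw_{ij}g_{ij}=(z-a_{ii})g_{ii}$. It therefore equals $(z-A)\diag(g_{jj})$, and both claims follow.
\end{proof}

We will use three standard facts repeatedly.
\begin{itemize}
\item (Earle--Hamilton \cite{EH}.) A holomorphic map from an open polydisk into a compact subset of it has a unique fixed point, to which all orbits converge.
\item (Finner \cite{Fi}.) If $f_j\ge0$ are functions of independent variables, and each variable enters at most two of the $f_j$, then $\E\prod_jf_j\le\prod_j(\E f_j^2)^{1/2}$.
\item (Vitali.) A uniformly bounded sequence of holomorphic functions on a connected open set, which converges on a nonempty open subset, converges locally uniformly.
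\end{itemize}

\subsection{Outline of proof}

The guiding principle is that $A$ has no eigenvalues in a region outside $E_\rho$ where \eqref{eq:cav} has a bounded solution. Such a solution may exist only for typical $w$, so we allow a smooth cutoff. For a set $S$ of edges and $\tau\in[0,1]^S$, let $w^\tau$ be $w$ with $w_e$ replaced by $\tau_ew_e$ for $e\in S$. Write $\partial_S=\prod_{e\in S}\partial/\partial\tau_e$.

\begin{defn}[Regular domain]\label{def:reg}
Let $\mathcal W$ be the set of all weight arrays, or the set of nonpositive ones if the array of $A$ is almost surely nonpositive. An unbounded connected open set $\Omega\subset\C\setminus E_\rho$ is \textbf{regular} if there are constants $K\ge1$ and $\eps_0>0$ and measurable functions $\chi=\chi_n:\mathcal W\to[0,1]$ with the following properties.
\begin{enumerate}[label=(R\arabic*)]
\item The weight array of $A$ satisfies $\chi(w)=1$ with high probability.
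\item Let $w\in\mathcal W$, and let $S$ be a set of edges of maximum degree at most $4$ on which $|w_e|\le\eps_0$. Then $\chi(w^\tau)$ is smooth in $\tau\in[0,1]^S$, and $|\partial_S\chi(w^\tau)|\le\prod_{e\in S}K|w_e|$.
\item Let $\cN$ be the set of complex weight arrays $\tilde w$ such that $\max_j\sum_k|\tilde w_{jk}-w_{jk}|<\eps_0$ for some $w$ with $\chi(w)>0$. Whenever $\max_j|a_{jj}|\le\eps_0$, the equations \eqref{eq:cav} have a solution $g(z,\tilde w)$ that is holomorphic on $\Omega\times\cN$ and satisfies
\[
|g_{ij}|\le K,\qquad\int_\Omega|g_{ij}(z,\tilde w)|^4\,d^2z\le K .
\]
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:aux}
Let $A$ satisfy Assumption \ref{ass:array}, let $\Omega$ be regular, and let $\Omega'\Subset\Omega$. Then with high probability $A$ has no eigenvalue in $\Omega'$. Moreover,
\begin{equation}\label{eq:typical}
\frac1n\sum_je_j\to0\ \text{ in probability,\quad where }\ e_j=\max_i\sup_{\Omega'}|g_{ij}-u| .
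\end{equation}
If $\Omega'$ is compact, then also
\begin{equation}\label{eq:res}
\frac1{n^2}\sum_{p\ne q}\sup_{\Omega'}|G_{pq}|+\frac1n\sum_p\sup_{\Omega'}|G_{pp}-g_{pp}|=O_\P(n^{-1/2}).
\end{equation}
\end{thm}

To prove this we show that $F(1)$ is close to a random analytic function without zeros. That strategy is due to Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG}, who built on \cite{BZ} and used the orthogonality of the minors of an i.i.d.\ matrix. Here there is no orthogonality, and $g$ depends on the whole matrix. Section \ref{sec:second} bounds the coefficients of $F$ of order $o(n)$, using the analyticity of $g$ in $w$ to recover the missing cancellation. Section \ref{sec:nonvan} disposes of the remaining coefficients with the rough bound $|F|\le e^{o(n)}$.

The second auxiliary theorem turns a large deviation principle into a description of the spectrum.

\begin{ass}\label{ass:LD}
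In addition to Assumption \ref{ass:array}, the following hold. The inequalities are required for large $n$.
\begin{enumerate}[label=(L\arabic*)]
\item $\P((a_{12},a_{21})\ne(0,0))=O(n^{-1}\log n)$, and $\P(|w_{12}|>\eps)\le n^{-10}$ for each $\eps>0$.
\item $\P(t_1>1+\eps)\le n^{-c(\eps)}$ for each $\eps>0$, and $\P(t_1>T)\le n^{-3}$ for some constant $T$.
\item $s_1$ satisfies a large deviation principle with speed $\log n$ and a convex good rate function $I$ that vanishes only at $\rho$.
\end{enumerate}
\end{ass}

\begin{thm}\label{thm:LD}
Under Assumption \ref{ass:LD}, the spectrum of $A$ outlines $\cS_\rho(\{I\le1\})$ outside $E_\rho$.
\end{thm}

This is proved in Section \ref{sec:LD}. To produce eigenvalues, we plant a vertex with an atypical value of $s_j$ in two different ways. We then continue the ratio of the two characteristic polynomials across $\partial\cS_\rho$ with the three circles theorem. Assuming the two auxiliary theorems, we now deduce the main results. The elementary part (ii) of Theorem \ref{thm:pp} is proved in Appendix \ref{app}.

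\begin{proof}[Proof of Theorem \ref{thm:crit}]
Take $A=M_n$. Condition (L1) follows from the exponential moments of $W$. For $\lambda\in\C$,
\[
\frac1d\log\E e^{d\Real(\bar\lambda s_1)}=\frac{n-1}d\log\Big(1+\kappa_np_n\big(\E e^{\Real(\bar\lambda W)}-1\big)\Big)\to\kappa\big(\E e^{\Real(\bar\lambda W)}-1\big).
\]
The limit is finite and smooth, with gradient $\rho$ at $0$. The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} gives (L3) with $I=bJ$. The same computation for $|W|$ gives (L2), because $\kappa\E|W|\le1$. So Theorem \ref{thm:LD} applies.

If $b<b_*$, then $\cK_b$ contains a point with $|s-\rho|>1$. Conversely, suppose it contains such a point. Moving this point slightly toward $\rho$ makes $bJ<1$ by convexity, so $b<b_*$. Finally, a point of $\cS_\rho(\cK_b)$ at maximal positive distance from $E_\rho$ is a boundary point. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
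Fix $Q>0$ and take $A=Q\Delta^{-1/2}X_n$. Since $\Delta/d\to\infty$, Assumption \ref{ass:array} holds for large $n$ with $\sigma=\rho=0$, and so does (L1). We have $s_1=Q^2\Delta^{-1}(W_1+\dots+W_N)$, where the $W_l$ are independent copies of $W$ and $N$ is an independent binomial variable of mean $(\kappa+o(1))d$. Note that $\Delta\log(\Delta/d)\sim\log n$ and $\Delta=o(\log n)$. By Stirling's formula, both $\P(N=\lceil x\Delta\rceil)$ and $\P(N\ge x\Delta)$ equal $n^{-x+o(1)}$ for each $x>0$. This gives (L2).

We claim that (L3) holds with $I(s)=\inf\{x\ge0:s\in xQ^2\cK\}$. The upper bound follows from $I(s_1)\le N/\Delta$. The lower bound at $0$ is clear. If $I(s)=x\in(0,\infty)$, then $s/(xQ^2)$ is a finite convex combination of points of $\supp W$. Given $N=\lceil x\Delta\rceil$, the $W_l$ fall near these points in the right proportions with probability at least $e^{-O(\Delta)}=n^{-o(1)}$. This proves the claim.

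Now apply Theorem \ref{thm:LD}, divide by $Q$, and let $Q\to\infty$. It remains only to find an eigenvalue near $0$. Schur's inequality gives $\sum_i|\lambda_i(A)|^2\le\|A\|_{HS}^2$, which has expectation $o(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pp}(i)]
By Theorem \ref{thm:aux} applied to $\pm M_n$, it suffices to show that $\Omega=\{\Real z>\delta\}\setminus E_\rho$ is regular for each $\delta>0$. It is connected because $\rho$ is real. Take $\chi=1$ on the nonpositive arrays, so that (R1) and (R2) are trivial, and choose $\eps_0$ with $\eps_0(1+2/\delta)\le\delta/4$.

Let $x=\Real z>\delta$ and $\tilde w\in\cN$. In the polydisk $\{\Real(1/g_{ij})>\delta/2\text{ for all }i,j\}$ we have $\Real g_{ij}>0$ and $|g_{ij}|<2/\delta$. There the denominators in \eqref{eq:cav} are bounded, and their real parts are at least $x-\eps_0-2\eps_0/\delta\ge3x/4$. By the Earle--Hamilton and Vitali theorems, the iterates of \eqref{eq:cav} started from $g\equiv1/\delta$ converge to a solution that is holomorphic in $(z,\tilde w)$. It satisfies
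\[
|g_{ij}|\le2/x,\qquad|g_{ij}|^2\le(2/x)\Real g_{ij}.
\]
For fixed $\tilde w$ we have $g_{ij}=1/z+O(|z|^{-2})$ in the half-plane. Contour integration then gives $\int_\R\Real g_{ij}(x+iy)\,dy=\pi$. Hence $\int_\R|g_{ij}(x+iy)|^4dy\le8\pi x^{-3}$, and (R3) follows.
\end{proof}

\section{A second moment bound for the coefficients}\label{sec:second}

In this section and the next we assume the hypotheses of Theorem \ref{thm:aux}. We condition on the diagonal of $A$ and suppose $\max_j|a_{jj}|\le\eps_n$. All bounds are uniform in this conditioning. Write
\[
F(\alpha)=\sum_kP_k\alpha^k,\qquad F_{pq}(\alpha)=\sum_kP^{pq}_k\alpha^k,\qquad
\det(I-v\hat B)=\sum_k\hat P_kv^k,
\]
where $\hat B=\mathsf N\diag(\hat a_e)$ is indexed by arcs. The coefficients $P_k$ and $P_k^{pq}$ are holomorphic functions of $z\in\Omega$.

\begin{prop}\label{prop:second}
Let $\Omega'\Subset\Omega$ and $k_n=o(n)$. There are $C>0$ and $\lambda<1$ such that, for large $n$ and all $1\le k\le k_n$,
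\begin{enumerate}[label=(\roman*)]
\item $\E[\chi\sup_{\Omega'}|P_k|^2]\le C\lambda^k$;
\item if $\Omega'$ is compact, $\E[\chi\sup_{\Omega'}|P^{pq}_k|^2]\le C\lambda^k/n$ for all $p,q$.
\end{enumerate}
In addition,
\begin{enumerate}[label=(\roman*),start=3]
\item $\E[\chi\sup_{\Omega'}|P_k-u^k\hat P_k|^2]\to0$ for each fixed $k$.
\end{enumerate}
\end{prop}

We prepare the proof in three steps. We expand the coefficients over subgraphs, show that $g_{ij}$ is close to $u$ for most $j$, and count the subgraphs.

\subsection{Step 1: The loop expansion}

For a set $H$ of arcs, write $a^H=\prod_{(i,j)\in H}a_{ij}$, and similarly $g^H$. The \emph{graph of $H$} is the simple graph obtained by forgetting directions. An arc of $H$ is \emph{unpaired} if its reverse is not in $H$. The set of \emph{roots} is $O=\emptyset$ for $P_k$ and $O=\{p,q\}$ for $P_k^{pq}$. As in the loop series of Chertkov and Chernyak \cite{CC}, the graphs in the expansion have no leaves, except possibly at the roots.

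\begin{lem}\label{lem:loop}
Each of $P_k$ and $P_k^{pq}$ has the form $\sum_{|H|=k}c(H)a^Hg^H$ with deterministic integers $c(H)$. If $c(H)\ne0$, then:
\begin{enumerate}[label=(\alph*)]
\item the graph of $H$ contains $O$, and each of its other vertices has degree at least $2$ and as many entering as leaving arcs;
\item at most one unpaired arc enters each vertex, and at most one leaves it;
\item $|c(H)|\le\prod_j2^{\deg j}$, the product being over roots and vertices of degree at least $3$.
\end{enumerate}
Also $\hat P_k=\sum_{|H|=k}c(H)\hat a^H$, with the same integers as for $P_k$.
\end{lem}
\begin{proof}
Expanding in principal minors gives the formulas for $P_k$ and $\hat P_k$, with $c(H)=(-1)^k\det\mathsf N_{H\times H}$. Up to sign, $F_{pq}$ is the determinant of $I-\alpha\mathsf{NZ}$ bordered by column $q$ of $\mathsf U$, row $p$ of $\alpha\mathsf{VZ}$, and a zero corner. Multilinearity in the columns gives the formula for $P_k^{pq}$, with
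\[
c(H)=\pm\det\begin{pmatrix}\mathsf N_{H\times H}&\mathsf U_{H\times\{q\}}\\ \mathsf V_{\{p\}\times H}&0\end{pmatrix}.
\]
This vanishes unless $H$ meets both $p$ and $q$.

After rows and columns are permuted, either matrix is a direct sum of one block for each vertex $j$. The rows of the block are the arcs entering $j$, together with the border row if $j=p$. Its columns are the arcs leaving $j$, together with the border column if $j=q$. Each block is an all-ones matrix minus a partial permutation matrix, and must be square and nonsingular. At a non-root vertex of degree $1$ the only square block is $(0)$, which proves (a). Unpaired arcs give rows or columns of ones, which proves (b). A block of size $N$ has determinant at most $\max(1,N-1)$ in modulus. Since $N\le\deg j+\one_{j\in O}$, this proves (c).
\end{proof}

\subsection{Step 2: The cavity solution at typical vertices}

\begin{lem}\label{lem:local}
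Let $\Omega'\Subset\Omega$ and $\eta>0$. There is an integer $R$ such that the following holds for all small $\eps>0$. Let $\tilde w\in\cN$ and $\max_j|a_{jj}|\le\eps$, and let $V_0\subset\dots\subset V_R\subset[n]$ satisfy
\begin{align*}
&|s_j(\tilde w)-\rho|\le9\eps,\quad\max_k|\tilde w_{jk}|\le9\eps,\quad t_j(\tilde w)\le3&&(j\notin V_0),\\
&\textstyle\sum_{k\in V_l}|\tilde w_{jk}|\le9\eps&&(j\notin V_{l+1},\ 0\le l<R).
\end{align*}
Then $|g_{ij}(z,\tilde w)-u(z)|\le\eta$ for all $z\in\Omega'$, $i\in[n]$ and $j\notin V_R$.
\end{lem}
\begin{proof}
First let $z\in\Omega$ with $|z|>3K+4$. Then $|u|\le1/3$, and $|g_{ij}|\le1/3$ for $j\notin V_0$. By \eqref{eq:cav},
\[
g_{ij}-u=g_{ij}u\Big(a_{jj}+\sum_{k\ne i}\tilde w_{jk}g_{jk}-\rho u\Big).
\]
So $x_l=\max_{i,\,j\notin V_l}|g_{ij}-u|$ satisfies $x_{l+1}\le x_l/3+C\eps$, with $C$ depending only on $K$. Thus $x_R\le3^{-R}+C\eps$. The functions $g_{ij}-u$ are bounded by $K+1$ on the connected set $\Omega$, and the rest of $\Omega'$ is compact. By Vitali's theorem they are at most $\eta$ there as well, once $3^{-R}+C\eps$ is small enough.
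\end{proof}

For a weight array $w$ and $0<\eps<1$, define
\begin{align*}
\cB_0(w)&=\{j:|s_j-\rho|>\eps\ \text{ or }\ \max_k|w_{jk}|>\eps\ \text{ or }\ t_j>2\},\\
\cB_{l+1}(w)&=\cB_l(w)\cup\Big\{j:\sum_{k\in\cB_l(w)}|w_{jk}|>\eps\Big\}.
\end{align*}

\begin{lem}\label{lem:rare}
Fix $R$, $\eps$, $\delta>0$ and $C_0>1$, and let $w$ be the weight array of $A$. For large $n$, $\P(|\cB_R(w)|>\delta n)\le e^{-cn}$. Moreover, for large $n$ and every deterministic set $V$ with $|V|\le4k_n$,
\[
\E\,C_0^{|\cB_R(w)\cap V|}\le2(1+C_0\delta)^{|V|}.
\]
\end{lem}
\begin{proof}
Let $t_j'=\sum_k\min(|w_{jk}|,1)$ and $Y_l=\sum_{j\in\cB_l}(1+t_j')$. At a vertex outside $\cB_0$ all weights are at most $\eps$ and $t_j'\le2$. Hence $|\cB_{l+1}\setminus\cB_l|\le Y_l/\eps$ and $Y_{l+1}\le(1+3/\eps)Y_l$. So $|\cB_R|\le CY_0$.

We have $\P(j\in\cB_0)\to0$ by Chebyshev's inequality, and $\E e^{4t_j'}\le\exp(e^4\,\E t_j)=O(1)$. Finner's inequality and Cauchy--Schwarz give
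\[
\E e^{Y_0}\le\prod_j\big(\E\exp(2(1+t_j')\one_{j\in\cB_0})\big)^{1/2}=e^{o(n)}.
\]
This proves the first claim. The law of $w$ is invariant under relabeling, so given its size $\cB_R$ is a uniformly random set. If that size is at most $\delta n$, it contains a given set $V'$ with probability at most $\delta^{|V'|}$. Expanding $\prod_{j\in V}(1+C_0\one_{j\in\cB_R})$, we bound the expectation in the second claim by $(1+C_0\delta)^{|V|}+C_0^{4k_n}e^{-cn}$.
\end{proof}

Lemmas \ref{lem:local} and \ref{lem:rare}, with $V_l=\cB_l(w)$, already prove \eqref{eq:typical}.

\subsection{Step 3: Counting graphs}

Let $\mathcal G$ be the set of graphs $\Gamma$ with $O\subset V(\Gamma)\subset[n]$, no isolated vertices, at most $2k_n$ edges, and degree at least $2$ outside $O$. Call a vertex \emph{special} if it is a root or has degree at least $3$. The edges of $\Gamma$ split into \emph{chains} and \emph{free cycles}. A chain is a path, possibly closed, with special endpoints and no special interior vertex. A free cycle is a component with no special vertex. Let $e$, $m$ and $f$ be the numbers of edges, chains and free cycles. The degrees of the special vertices sum to $2m$.

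\begin{lem}\label{lem:count}
Fix $C_1\ge1$ and $\lambda\in(0,1)$. The sum of $C_1^m16^f(\lambda/n)^e$ over $\Gamma\in\mathcal G$ is $O(1)$. The terms with $m\ge1$ contribute $O(1/n)$.
\end{lem}
\begin{proof}
Summing over the free cycles gives a factor at most $\exp(16\sum_{l\ge3}\lambda^l/(2l))=O(1)$. Let $m\ge1$, and suppose there are $j$ special vertices besides the roots. Then $3j\le2m$, so $m-j\ge\max(1,m/3)$. These vertices can be chosen in at most $n^j/j!\le C^m(n/m)^j$ ways. The endpoints of the chains form a multigraph with $m$ edges on at most $2m$ given vertices, for which there are at most $\binom{4m^2+m}{m}\le(Cm)^m$ choices. Summing over the length and interior vertices of one chain gives $\sum_{l\ge1}n^{l-1}(\lambda/n)^l\le C/n$. The total is at most
\[
\sum_{1\le m\le2k_n}C^m(m/n)^{\max(1,m/3)},
\]
which is $O(1/n)$ because $k_n=o(n)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:second}}

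By the mean value inequality we may enlarge $\Omega'$ slightly and prove the bounds with the norm $\|\cdot\|$ of $L^2(\Omega')$ in place of the supremum. Lemma \ref{lem:loop}(a) shows that $P_k=\hat P_k=0$ for $k=1,2$, so we take $k\ge3$ in (i) and (iii). Choose $\eta>0$ with $r:=\sup_{\Omega'}|u|+\eta<1$. Take $R$ and $\eps<\min(\eps_0/4,1/6)$ from Lemma \ref{lem:local}. In (i) and (ii) we must bound
\begin{equation}\label{eq:pairs}
\sum_{H,H'}c(H)c(H')\,\E\big[a^H\overline{a^{H'}}\,\Psi(w)\big],\qquad
\Psi(w)=\chi(w)\,\langle g^H,g^{H'}\rangle_{L^2(\Omega')}.
\end{equation}
Fix $H$ and $H'$, and let $\Gamma\in\mathcal G$ be the union of their graphs. We split the expectation according to the set $L$ of large edges of $\Gamma$.

\smallskip
\emph{A bound on $g^H$.} Let $w'$ be obtained from $w$ by resampling the edges of $\Gamma$ independently. Put $N_\Gamma=|\cB_R(w')\cap V(\Gamma)|$. This variable is independent of the entries of $A$ on $\Gamma$. Let $\tilde w\in\cN$ agree with $w$ off $\Gamma$ and have modulus at most $2\eps$ on $\Gamma\setminus L$. We claim that
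\begin{equation}\label{eq:gH}
\|g^H(\cdot,\tilde w)\|\le r^k\,C^{1+m+|L|+N_\Gamma},
\end{equation}
and likewise for $H'$.

Let $U_0$ consist of the special vertices and the endpoints of $L$, and put
\[
U_{l+1}=U_l\cup\Big\{j:\sum_{k\in U_l\setminus\cB_0(w')}|w'_{jk}|>\eps\Big\}.
\]
Then $|U_R|\le(1+2/\eps)^R(2m+2|L|)$. A vertex $j\notin U_0\cup\cB_0(w')$ meets at most two edges of $\Gamma$, so $\sum_k|\tilde w_{jk}-w'_{jk}|\le6\eps$. Therefore Lemma \ref{lem:local} applies to $\tilde w$ with $V_l=U_l\cup\cB_l(w')$. At most $2m+2|U_R|+2N_\Gamma$ arcs of $H$ end in $V_R$. We bound their factors in $g^H$ by $K$ and the other factors by $r$. If $\Omega'$ is unbounded, we first set aside two factors and integrate them using (R3). This proves \eqref{eq:gH}.

\smallskip
\emph{Edges that are covered once.} Let $S_0$ be the set of edges of $\Gamma\setminus L$ that carry exactly one factor of $a^H\overline{a^{H'}}$. By Lemma \ref{lem:loop}(b), $S_0$ has maximum degree at most $4$. The fundamental theorem of calculus gives
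\begin{equation}\label{eq:FTC}
\Psi(w)=\sum_{S\subset S_0}\int_{[0,1]^S}\partial_S\Psi(w^\tau)\,d\tau,
\qquad\text{where }\tau=0\text{ on }S_0\setminus S.
\end{equation}
The term indexed by $S$ does not depend on the entries on $S_0\setminus S$. We bound it by the Leibniz rule. Derivatives of $\chi$ are controlled by (R2). If $\chi$ or one of its derivatives is nonzero at $w^\tau$, then the polydisk of radius $\eps$ about $w^\tau$ in the coordinates $S$ lies in $\cN$. Derivatives of $g^H$ and $g^{H'}$ are then controlled by Cauchy's estimate and \eqref{eq:gH}. So this term is at most
\[
r^{2k}\,C^{1+m+|L|+N_\Gamma}\prod_{\{i,j\}\in S}C|w_{ij}|
\]
in modulus.

We integrate first over the entries on $S_0\setminus S$, and only then take absolute values. The resulting bound factors over the edges of $\Gamma$. An edge of $S_0\setminus S$ contributes $|\E\hat a_{ij}|$, and an edge of $S$ contributes $C\,\E|\hat a_{ij}w_{ij}|$. Both are $o(1/n)$ by \eqref{eq:single}. An edge of $L$ contributes $o(1/n)$ by \eqref{eq:large}. Any other edge is small and carries at least two factors, so it contributes at most $1/n$. Sum over $L$ and $S$ and apply Lemma \ref{lem:rare} to $w'$. For any fixed $\delta>0$ and large $n$ we obtain
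\begin{equation}\label{eq:onepair}
\big|\E[a^H\overline{a^{H'}}\Psi(w)]\big|\le C^{1+m}(1+\delta)^k\,r^{2k}\Big(\frac{1+o(1)}n\Big)^{e}.
\end{equation}

\smallskip
\emph{Summation.} By Lemma \ref{lem:loop}(a), $H$ uses a chain or free cycle of $\Gamma$ in one of four ways: not at all, forward, backward, or in both directions. So at most $16^{m+f}$ pairs $(H,H')$ give the same $\Gamma$. By Lemma \ref{lem:loop}(c), $|c(H)c(H')|\le16^m$. Since $e\le2k$, we have $r^k(1+o(1))^e\le r^{e/3}$ for large $n$. Thus \eqref{eq:pairs} is at most
\[
C\big(r(1+\delta)\big)^k\sum_{\Gamma\in\mathcal G}C^m16^f(r^{1/3}/n)^e .
\]
Take $\delta$ with $r(1+\delta)<1$. Lemma \ref{lem:count} gives (i). It also gives (ii), because $m\ge1$ when there is a root.

\smallskip
\emph{Proof of (iii).} Fix $k$, and repeat the argument with $g^H$ replaced by $g^H-u^k\one\{H\text{ uses no edge of }L\}$, and likewise for $H'$. These functions have norm at most a constant $C_k$ that does not depend on $\eta$. Terms with $L\ne\emptyset$, $S_0\ne\emptyset$ or $m\ge1$ contribute $o(1)$ in total. So does the event $N_\Gamma>0$, whose probability tends to $0$ by Lemma \ref{lem:rare}. In the remaining terms every factor of $g^H$ is within $\eta$ of $u$. Telescoping the product, and using $k\ge3$ and (R3), gives $\|g^H-u^k\|\le C_k\eta$. The upper limit in (iii) is therefore at most $C_k\eta^2$, and $\eta$ can be arbitrarily small. \qed

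\section{Non-vanishing of the determinant}\label{sec:nonvan}

To prove Theorem \ref{thm:aux} we still need to discard the coefficients of order comparable to $n$, and to understand those of bounded order.

\subsection{A rough upper bound}

\begin{lem}\label{lem:rough}
Let $\Omega'\Subset\Omega$, and let $\alpha_0>1$ satisfy $\alpha_0\sup_{\Omega'}|u|<1$. There is a sequence $\delta_n\to0$ such that, with high probability, $|F(\alpha)|$ and all $|F_{pq}(\alpha)|$ are at most $e^{\delta_nn}$ for all $z\in\Omega'$ and $|\alpha|=\alpha_0$.
\end{lem}
\begin{proof}
All error terms below hold in probability, uniformly in $z$ and $\alpha$. Put $v=\alpha u$ and $Y_v=1+\rho v^2-v\hat A$. Eliminate the small edges from the matrix $\mathcal Q(\alpha)$ in the proof of Lemma \ref{lem:IB}, and call the result $Q$. By \eqref{eq:large} it has size $n+o(n)$. With $\Pi=\prod_{\text{small}}(1-\alpha^2y_{ij})$ we have
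\[
F=\Pi\det Q,\qquad\one_{p=q}F+F_{pq}=\Pi\,(\adj Q)_{pq}.
\]
Let $\hat w$ be the weight array of $\hat A$. By \eqref{eq:elim}, the lower right block of $Q$ differs from $Y_v$ by $O(|\hat a_{ij}|(e_j+\eps_n))$ in position $(i,j)$ for $i\ne j$, and by
\[
O\Big(|s_i(\hat w)-\rho|+\sum_j|\hat w_{ij}|(e_i+e_j+\eps_n)\Big)
\]
in position $(i,i)$. The sums $\sum_i|\hat a_{ij}|^2$ and $t_j(\hat w)$ have mean at most $1$ and variance $o(1)$, and $s_j(\hat w)\to\rho$ in $L^2$. The $e_j$ are bounded and satisfy \eqref{eq:typical}. So the squares of these differences sum to $o(n)$. The other blocks of $Q$ are handled by \eqref{eq:large}, and the diagonal estimate also evaluates $\Pi$. We obtain
\begin{equation}\label{eq:HS}
\|Q-I\oplus Y_v\|_{HS}^2=o(n),\qquad\log|\Pi|=-\tfrac n2\Real(\rho v^2)+o(n).
\end{equation}

For $0<\eta<1$, both $|\det Q|$ and $\eta\|\adj Q\|$ are at most $\det(\eta^2+Q^*Q)^{1/2}$. By \eqref{eq:HS} and the Hoffman--Wielandt inequality for singular values, the logarithm of this quantity is $n\phi_{n,\eta}(v)+o(n)$, where
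\[
\phi_{n,\eta}(v)=\frac1{2n}\log\det(\eta^2+Y_v^*Y_v).
\]

We now use a standard fact. For $|v|<1$, the empirical singular value measure of $Y_v$ tends in probability to a law $\nu_v$ with
\begin{equation}\label{eq:FK}
\int\log x\,d\nu_v(x)=\tfrac12\Real(\rho v^2).
\end{equation}
This is trivial when $\sigma=0$. When $\sigma=1$, Wigner's moment method shows that $\hat A-\E\hat A$, whose entries are $o(1)$, converges in $*$-moments to an elliptic element of variance $1$ and correlation $\rho$. The Brown measure of that element is the image $\mu_\rho$ of the uniform law on the unit disk under $\lambda\mapsto\lambda+\rho\bar\lambda$ \cite{BL}; compare \cite[Proposition 3.1 and Remark 3.2]{CO}. The Cauchy transform of $\mu_\rho$ is $u(z)$. Integrating it gives $\int\log|z-\lambda|\,d\mu_\rho(\lambda)=-\log|u|+\frac12\Real(\rho u^2)$ for $z\notin E_\rho$, which is \eqref{eq:FK}.

Since $\|\hat A\|_{HS}^2=O_\P(n)$, the functions $\phi_{n,\eta}$ have tight Lipschitz constants. They therefore converge to $\frac12\int\log(\eta^2+x^2)\,d\nu_v(x)$ uniformly on compact subsets of the unit disk. As $\eta\downarrow0$ this decreases to \eqref{eq:FK}, uniformly on compact sets by Dini's theorem. The limit cancels the contribution of $\Pi$, and the lemma follows.
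\end{proof}

\subsection{The coefficients of bounded order}

\begin{lem}\label{lem:low}
Every subsequence has a further subsequence along which $(\hat P_k)_{k\ge0}$ converges in finite-dimensional distributions to the Taylor coefficients of a random holomorphic function $\Phi$ with no zeros in the unit disk.
\end{lem}
\begin{proof}
Expand $\E|\tr\hat B^k|^2$ over pairs of closed, cyclically non-backtracking walks of length $k$. Each edge of their union contributes at most $1/n$ in modulus. The union has minimum degree at least $2$, so up to $O_k(1/n)$ only disjoint unions of cycles contribute. Up to relabeling there are at most $k^2$ pairs that wind around two different cycles, and at most $2k^2$ that wind around the same one. Hence $\limsup_n\E|\tr\hat B^k|^2\le3k^2$.

Pass to a subsequence along which $(\tr\hat B^k)_k$ converges in law to $(T_k)_k$. Then $\E|T_k|^2\le3k^2$, so $\sum_kT_kv^k/k$ converges almost surely in the unit disk. Since $\det(I-v\hat B)=\exp(-\sum_kv^k\tr\hat B^k/k)$ as power series, we may take $\Phi(v)=\exp(-\sum_kT_kv^k/k)$.
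\end{proof}

\subsection{Proof of Theorem \ref{thm:aux}}

We proved \eqref{eq:typical} in Section \ref{sec:second}. Work on the event $\chi=1$, and put $k_n=\lceil n\sqrt{\delta_n}+\sqrt n\,\rceil$. By Lemma \ref{lem:rough} and Cauchy's estimate, with high probability the terms with $k>k_n$ contribute at most $Ce^{\delta_nn}\alpha_0^{-k_n}\le1/n$ to $F(1)$ and to each $F_{pq}(1)$, uniformly on $\Omega'$. Parts (i) and (iii) of Proposition \ref{prop:second} then show that
\[
\sup_{\Omega'}\Big|F(1)-\sum_{k\le k_0}\hat P_ku^k\Big|\to0
\]
in probability, as first $n\to\infty$ and then $k_0\to\infty$. On $\Omega'$ the variable $u$ stays in a compact subset of the unit disk. There the function $\Phi$ of Lemma \ref{lem:low} is almost surely bounded away from $0$, and its Taylor polynomials converge uniformly. Hence
\[
\sup_{\Omega'}|F(1)|^{-1}=O_\P(1).
\]
By Lemma \ref{lem:IB}, with high probability there is no eigenvalue in $\Omega'$. If $\Omega'$ is compact, part (ii) of Proposition \ref{prop:second} gives $\E[\chi\sum_{k\le k_n}\sup_{\Omega'}|P_k^{pq}|]\le Cn^{-1/2}$ for all $p,q$. The formula for $G_{pq}$ in Lemma \ref{lem:IB} now yields \eqref{eq:res}. \qed

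\section{Proof of Theorem \ref{thm:LD}}\label{sec:LD}

Throughout this section Assumption \ref{ass:LD} holds and $\cK=\{I\le1\}$. We enlarge $\eps_n\to0$ so that $\P(|w_{12}|>\eps_n)\le n^{-10}$. For $\delta>0$ let
\[
\Omega_\delta=\{z\notin E_\rho:\ |\mathsf s(z)-\rho|>1+\delta,\ \dist(\mathsf s(z),\cK)>\delta\}.
\]

\begin{prop}\label{prop:conf}
The set $\Omega_\delta$ is regular, and the solution $g$ can be chosen so that
\begin{equation}\label{eq:approx}
\max_{i,j}\sup_{\Omega_\delta}\big|g_{ij}^{-1}-(z-s_ju)\big|\to0\quad\text{in probability.}
\end{equation}
\end{prop}

\begin{prop}\label{prop:exist}
Let $z_*\notin E_\rho$ satisfy $\mathsf s(z_*)\in\partial\cK$. Then every neighborhood of $z_*$ contains an eigenvalue of $A$ with high probability.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:LD}]
Given $\eps>0$, we have $\{z:\dist(z,\cS_\rho(\cK))\ge\eps\}\Subset\Omega_\delta$ for small $\delta$. By Proposition \ref{prop:conf} and Theorem \ref{thm:aux}, with high probability this set contains no eigenvalue. The map $\mathsf s$ sends $\partial\cS_\rho(\cK)\setminus E_\rho$ into $\partial\cK$. It remains to apply Proposition \ref{prop:exist} to a finite net of this bounded set.
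\end{proof}

\subsection{Proof of Proposition \ref{prop:conf}}

The set $\Omega_\delta$ contains a neighborhood of infinity. It is preserved when $u$ is scaled toward $0$, because $\cK$ is convex and contains $\rho$. So it is connected. On $\Omega_\delta$ we have $|u|\le r_0<1$. Since $z-su=u(\mathsf s(z)-s)$, \eqref{eq:s} gives $c_0>0$ with
\[
|z-su|\ge c_0/|u|\qquad\text{whenever }z\in\Omega_\delta\text{ and }\dist(s,\cK)\le\delta/2 .
\]

\smallskip
\emph{Solving the equations.} Let $w$ be a weight array and $\cB\subset[n]$. Call $(w,\cB)$ \emph{$\eps$-tame} if $\max_{j,k}|w_{jk}|\le\eps$ and
\begin{align}
&|s_j-\rho|\le\eps,\quad t_j\le1+\eps&&\text{for }j\notin\cB,\label{eq:t1}\\
&\dist(s_j,\cK)\le\eps,\quad t_j\le T+\eps,\quad\textstyle\sum_{k\in\cB}|w_{jk}|\le\eps&&\text{for all }j.\label{eq:t2}
\end{align}
Assume this, and assume $\max_j|a_{jj}|\le\eps$. Put $K_0=2+2/c_0$ and take $0<\eta<\min(1-r_0^2,\,c_0/(4T+4))$. Consider the polydisk
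\[
|g_{ij}-u|<\eta\quad(j\notin\cB),\qquad|g_{ij}-u|<K_0\quad(j\in\cB).
\]
On it, the denominator in \eqref{eq:cav} differs from $z-s_ju$ by at most
\begin{equation}\label{eq:err}
\eta t_j+(K_0+2)\eps .
\end{equation}
For small $\eps$ this is at most $c_0/2$. The right side of \eqref{eq:cav} then has modulus at most $2|u|/c_0$, so it is within $K_0-1$ of $u$. If $j\notin\cB$, the denominator is within $\eta'=\eta+(K_0+4)\eps$ of $1/u$. The right side of \eqref{eq:cav} is then within
\begin{equation}\label{eq:contract}
r_0^2\eta'/(1-\eta')<\eta
\end{equation}
of $u$, provided $\eps$ is small in terms of $\eta$. By the Earle--Hamilton theorem, the iterates of \eqref{eq:cav} started from $g\equiv u$ converge to a solution with $|g_{ij}|\le2|u|/c_0$. The iterates, and hence this solution, do not depend on $\cB$, $\eta$ or $\eps$.

\smallskip
\emph{The cutoff.} Let $\theta(s,t)$ be a smooth, compactly supported function with values in $[0,1]$. For $t\ge0$ we require it to equal $1$ when the inequalities \eqref{eq:t1} hold with $\eps/3$, and to vanish unless they hold with $\eps/2$. Let $\psi(s,t,x)$ be the analogous function for \eqref{eq:t2}. With $\theta_j=\theta(s_j,t_j)$, define
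\[
\chi(w)=\one\Big\{\max_{j,k}|w_{jk}|\le\frac\eps2\Big\}\sum_{\cB\subset[n]}\ \prod_{j\notin\cB}\theta_j\prod_{j\in\cB}(1-\theta_j)\prod_{j=1}^n\psi\Big(s_j,t_j,\sum_{k\in\cB}|w_{jk}|\Big),
\]
and take $\eps_0=\eps/2$. If $\chi(w)>0$, then $(w,\cB)$ is $\eps/2$-tame for some $\cB$. So each $\tilde w\in\cN$ is $\eps$-tame for some $\cB$. The iterates are bounded and holomorphic on $\Omega_\delta\times\cN$, and so is their limit. Since $|u|=O(1/|z|)$, (R3) holds.

For (R2), note that the indicator does not depend on $\tau$. Each summand is a product of one factor for each vertex. The variable $\tau_e$ enters only the factors of the two endpoints of $e$, through arguments that are affine in $\tau_e$ with slope at most $|w_e|$ in modulus. So $\partial_S$ of a summand is a sum of $2^{|S|}$ terms, in which no factor is differentiated more than four times. There are at most $4^{|S|}$ choices for the intersection of $\cB$ with the vertices of $S$. The sum over the rest of $\cB$ of the remaining factors is at most $1$. This gives (R2).

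For (R1), conditions (L1)--(L3) and a union bound show that with high probability $\max|w_{jk}|\le\eps_n$, $\max_jt_j\le T$ and $\max_j\dist(s_j,\cK)\le\eps/3$. Let $\cB^*$ be the set of vertices at which \eqref{eq:t1} fails with $\eps/3$. Only sets $\cB\subset\cB^*$ contribute to $\chi$. So it suffices to show that, for some constant $m$, with high probability no vertex $j$ has $m$ neighbors $k\in\cB^*$, where neighbor means $w_{jk}\ne0$.

When $\max|w_{jk}|\le\eps_n$, such a neighbor violates \eqref{eq:t1} with $\eps/4$ in the array with $j$ deleted. This event has probability at most $n^{-c}$ and is independent of the edges at $j$. By Finner's inequality and (L1), the probability that some vertex has $m$ such neighbors is at most $n(C\log n)^mn^{-cm/2}$. This tends to $0$ if $m>2/c$, which proves (R1).

Finally, \eqref{eq:approx} follows from \eqref{eq:err}, since $\eta$ and $\eps$ can be arbitrarily small. \qed

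\subsection{Proof of Proposition \ref{prop:exist}}

We use $s=\mathsf s(z)$ as a holomorphic coordinate near $z_*$, and regard $z$ and $u$ as functions of $s$. Let $s_*=\mathsf s(z_*)$ and let $D$ be the open disk of radius $4\delta$ about $s_*$. We take $\delta$ so small that the coordinate is valid near $\overline D$; in particular $\sup_D|u|<1$. Let $\mathcal F$ be the set of matrices with no eigenvalue in $z(D)$. Suppose, for a contradiction, that $\P(A\in\mathcal F)\ge c_*>0$ along a subsequence.

\subsubsection{An approximation that extends across $\partial\cK$}
Let $\cB$ be the set of vertices at which \eqref{eq:t1} fails with a constant $\eps_1$. Consider the system in which $g^\circ_{ij}=u$ for $j\in\cB$, while \eqref{eq:cav} is imposed for $j\notin\cB$. Choose $\eta$ and then $\eps_1$ small, depending only on $D$. The computation leading to \eqref{eq:contract} shows that with high probability this system has a solution $g^\circ$, holomorphic on all of $D$, with $|g^\circ_{ij}-u|<\eta$. We may assume that $r=\sup_D|u|+\eta$ satisfies $r^2(1+\eps_1)<1$, and that $|(z-s_ju)^{-1}-u|<\eta/2$ for $j\notin\cB$. By (L2) and (L3), $\E|\cB|\le n^{1-c_1}$ for some $c_1\in(0,1/4)$ that depends only on $D$ and the model.

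Let $D_0\subset D\setminus\cK$ be any compact set. Proposition \ref{prop:conf} and Theorem \ref{thm:aux} apply on $z(D_0)$. By \eqref{eq:approx}, with high probability $|g_{ij}|\le r$ on $D_0$ for all $j\notin\cB$. Put $x_j=\max_i\sup_{D_0}|g_{ij}-g^\circ_{ij}|$. Subtracting the two systems gives $x_j\le r^2\sum_k|w_{jk}|x_k$ for $j\notin\cB$. Summing over $j$, we get
\[
\sum_{j\notin\cB}x_j\le r^2(1+\eps_1)\sum_{k\notin\cB}x_k+C|\cB|,
\]
so $\sum_jx_j=O_\P(n^{1-c_1})$. Together with \eqref{eq:typical} and \eqref{eq:res}, this gives
\begin{equation}\label{eq:circ}
\frac1n\sum_p\sup_{D_0}|G_{pp}-g^\circ_{pp}|=O_\P(n^{-c_1}),\qquad
\frac1n\sum_p\sup_{D_0}|g^\circ_{pp}-u|\to0\ \text{ in probability.}
\end{equation}
The exponent $c_1$ does not depend on $D_0$, so we may now choose $D_0$ in terms of $c_1$.

Since $\cK$ is convex, there is a unit vector $\nu$ such that the open disk of radius $\delta$ about $s_*+\delta\nu$ misses $\cK$. Write $D[x]$ for the closed disk of radius $x\delta$ about this center, so that $D[5/2]\subset D$. By Hadamard's three circles theorem there is $\vartheta\in(0,1/2)$, depending only on $c_1$, such that for holomorphic functions $\Theta$,
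\begin{equation}\label{eq:three}
\sup_{D[1-\vartheta]}|\Theta|=O(n^{-c_1})\ \text{ and }\ \sup_{D[2]}|\Theta|=O(n)
\quad\Longrightarrow\quad\sup_{D[1+\vartheta]}|\Theta|=o(1).
\end{equation}
We take $D_0=D[1-\vartheta/2]$.

\subsubsection{Planting a vertex}
Fix an integer $m>4/c_*^2$. Choose distinct points $\sigma_1,\dots,\sigma_m$ on the open segment from $\rho$ to $s_*$, in the interior of $D[1+\vartheta]$. By convexity $I(\sigma_l)<1$, and in particular $\sigma_l\notin D_0$. Take open disks $U_l$ about $\sigma_l$ whose closures are pairwise disjoint, miss $D_0$, and lie in the interior of $D[1+\vartheta]$. By lower semicontinuity we can make them so small that $I\ge I(\sigma_l)-1/10$ on the concentric closed disk of twice the radius. For a vertex $v$ let
\[
\mathcal E_{v,l}=\{s_v\in U_l,\ t_v\le T,\ \max_k|w_{vk}|\le\eps_n\},\qquad
\pi_l=\P(\mathcal E_{v,l})\ge n^{-I(\sigma_l)-o(1)}.
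\]

Given $w_{12}=0$, the events $\mathcal E_{1,l}$ and $\mathcal E_{2,l}$ are independent. By (L1), vertex $1$ has more than $\log^2n$ neighbors with probability at most $n^{-10}$. Using the symmetry among its edges, we get
\[
\P(\mathcal E_{1,l}\cap\mathcal E_{2,l})\le\frac{\pi_l^2}{\P(w_{12}=0)}+\frac{\pi_l\log^2n}{n-1}+n^{-10}=(1+o(1))\pi_l^2 .
\]
Thus $(n\pi_l)^{-1}\sum_v\one_{\mathcal E_{v,l}}\to1$ in $L^2$. Define the \emph{planted law} by choosing $v\in[n]$ and $l\in[m]$ uniformly and conditioning on $\mathcal E_{v,l}$. We have just shown that it is within $o(1)$ of the original law of $A$ in total variation.

The conditioning does not affect the minor $A^{(v)}$ with row and column $v$ removed. This minor satisfies Assumption \ref{ass:LD} in dimension $n-1$. From now on $G$ and $g^\circ$ refer to $A^{(v)}$. Given $v$ and $A^{(v)}$, sample the index $l$ and the row and column $v$ twice independently. This gives matrices $A$ and $\tilde A$, each with the planted law. By Jensen's inequality both lie in $\mathcal F$ with probability at least $c_*^2-o(1)$. Since $\P(l=\tilde l)=1/m$, for large $n$ in our subsequence
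\begin{equation}\label{eq:both}
\P(A\in\mathcal F,\ \tilde A\in\mathcal F,\ l\ne\tilde l)\ge c_*^2/2 .
\end{equation}

We record two bounds under the conditioning on $\mathcal E_{v,l}$. For distinct $p,q\ne v$,
\begin{equation}\label{eq:cond}
\E[\,|w_{vp}|\mid\mathcal E_{v,l}]\le\frac T{n-1},\qquad
\E[\,|a_{vp}a_{qv}|\mid\mathcal E_{v,l}]\le n^{-2+1/10+o(1)}.
\end{equation}
The first holds by symmetry. For the second, note that on $\mathcal E_{v,l}$ the sum $s_v-w_{vp}-w_{vq}$ is within $2\eps_n$ of $U_l$. This last event is independent of $(a_{vp},a_{qv})$. By (L3) and the choice of $U_l$, its probability is at most $n^{1/10+o(1)}\pi_l$. Finally, $\E|a_{vp}|$ and $\E|a_{qv}|$ are at most $n^{-1+o(1)}$, by (L1) and Cauchy--Schwarz.

\subsubsection{The contradiction}
Define
\[
f=\frac{\det(z-A)}{\det(z-A^{(v)})}=z-a_{vv}-\sum_{p,q\ne v}a_{vp}G_{pq}a_{qv},\qquad
h=z-a_{vv}-\sum_{p\ne v}w_{vp}g^\circ_{pp},
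\]
and define $\tilde f,\tilde h$ from $\tilde A$ in the same way. The row and column $v$ are independent of the minor. So \eqref{eq:res}, \eqref{eq:circ} and \eqref{eq:cond} give
\begin{equation}\label{eq:fh}
\sup_{D_0}|f-h|=O_\P(n^{-c_1}).
\end{equation}
They also show that $h-(z-s_vu)\to0$ in probability, uniformly on $D_0$. With high probability this difference is holomorphic and bounded by a constant on $D$. By Vitali's theorem and $z=su$,
\begin{equation}\label{eq:h}
\sup_{s\in D[5/2]}\big|h(s)-u(s)(s-s_v)\big|\to0\quad\text{in probability.}
\end{equation}
The same holds for $\tilde f$, $\tilde h$ and $\tilde s_v$.

On the event in \eqref{eq:both}, the function
\[
\varphi=\frac{d}{ds}\log\frac{\det(z-A)}{\det(z-\tilde A)}
\]
is holomorphic on $D$. It is $O(n)$ on $D[2]$, because all $2n$ eigenvalues lie outside $z(D)$. Hence
\[
\Theta=h\tilde h\,\varphi-(h'\tilde h-h\tilde h')
\]
is holomorphic on $D$ and $O(n)$ on $D[2]$. On $D_0$ we have $\varphi=f'/f-\tilde f'/\tilde f$, and $h,\tilde h$ are bounded away from $0$ by \eqref{eq:h}. So \eqref{eq:fh} and Cauchy's estimate give $\Theta=O_\P(n^{-c_1})$ on $D[1-\vartheta]$. By \eqref{eq:three}, $\Theta=o(1)$ on $D[1+\vartheta]$, outside an event of vanishing probability.

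On the other hand, \eqref{eq:h} and Rouch\'e's theorem give a zero of $h$ in $D[1+\vartheta]$ at distance $o(1)$ from $s_v$. At this zero,
\[
|\Theta|=|h'\tilde h|=|u|^2|s_v-\tilde s_v|+o(1).
\]
This is bounded away from $0$, since $l\ne\tilde l$. So the event in \eqref{eq:both} has probability tending to $0$, a contradiction. \qed

\appendix

\section{Proof of Theorem \ref{thm:pp}(ii)}\label{app}

Write $X=X_n$ and $\omega_{ij}=-X_{ij}X_{ji}\ge0$. For $U\subset[n]$, let
\[
\mathcal M_U(z)=\sum_Mz^{|U|-2|M|}\prod_{e\in M}\omega_e,
\]
the sum being over matchings $M$ in $U$. For $i\in U$ we have
\[
\mathcal M_U=z\mathcal M_{U\setminus\{i\}}+\sum_{j\in U\setminus\{i\}}\omega_{ij}\mathcal M_{U\setminus\{i,j\}}.
\]
Following Heilmann and Lieb \cite{HL}, induction on $|U|$ shows that for $\Real z>0$ we have $\mathcal M_U\ne0$ and $\Real(\mathcal M_U/\mathcal M_{U\setminus\{i\}})\ge\Real z$. Hence $|\mathcal M_{[n]\setminus U}/\mathcal M_{[n]}|\le x^{-|U|}$ when $\Real z\ge x$.

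In the Leibniz formula for $\det(z-X)$, collect the transpositions and the factors $z$. This gives
\[
\det(z-X)=\sum_{U\subset[n]}\sum_\pi\pm\,\mathcal M_{[n]\setminus U}(z)\prod_{i\in U}X_{i\pi(i)},
\]
where $\pi$ runs over permutations of $U$ with no $2$-cycle. Therefore, simultaneously for all $z$ with $\Real z\ge x$,
\[
\Big|\frac{\det(z-X)}{\mathcal M_{[n]}(z)}-1\Big|\le\Xi:=\sum_{U\ne\emptyset}\sum_\pi x^{-|U|}\prod_{i\in U}|X_{i\pi(i)}| .
\]
The factors in each product are independent, and each has mean at most $C_0p_n$. So $\E\Xi\le\sum_{k\ge1}(C_0d/x)^k\le2C_0d/x$ when $x\ge2C_0d$. An eigenvalue with real part at least $x$ forces $\Xi\ge1$, and Markov's inequality gives $\P(\rr(X)\ge x)\le2C_0d/x$. For $x<2C_0d$ this bound is trivial. \qed

\end{document}
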